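\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sine}{{\rm Sine}_\beta}
\newcommand{\dTV}{d_{\rm TV}}

\begin{document}
\title{A short path from Sine$_\beta$ to Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allez and Dumaz that the Sine$_\beta$ process converges to a Poisson point process as $\beta\to0$. By Hadamard's inequality, the circular $\beta$-ensemble with $n$ points is dominated by a Poisson process up to a factor whose exponential rate in $n$ vanishes with $\beta$. By rotation invariance and Jensen's inequality, this factor is shared equally among the disjoint translates of a given interval. On an interval of length $L$, we obtain a bound of order $\sqrt{L\beta\log(1/\beta)}$ in total variation.
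\end{abstract}

\maketitle

\section{Introduction and main result}

The eigenvalues of the classical random matrix models behave like charged particles with a logarithmic repulsion, at inverse temperature $\beta=1,2$ or $4$. Such a gas makes sense for every $\beta>0$. On the unit circle it is Dyson's \emph{circular $\beta$-ensemble} \cite{dyson}. This is the law of $n$ angles $\theta=(\theta_1,\dots,\theta_n)$ whose density with respect to the uniform probability measure on $[0,2\pi)^n$ is
\begin{align}\label{def-p}
p_{n,\beta}(\theta):=\frac{\Delta(\theta)^\beta}{Z_{n,\beta}}\,,\qquad
\Delta(\theta):=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|\,,
\end{align}
where $Z_{n,\beta}$ is the normalizing constant. To observe the gas at the scale of its spacings, we unroll the circle and dilate it by $n$. This gives the $2\pi n$-periodic point process
\begin{align}\label{def-X}
X_{n,\beta}:=\sum_{j=1}^n\sum_{\ell\in\Z}\delta_{n(\theta_j+2\pi\ell)}\,.
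\end{align}

Valk\'o and Vir\'ag \cite{vv09} introduced the point process $\Sine$ as the bulk limit of the Gaussian $\beta$-ensembles, and described its counting function by a family of coupled diffusions. Killip and Stoiciu \cite{ks} constructed the limit of $X_{n,\beta}$ as $n\to\infty$. The two limits are the same process \cite{nakano,vv17}, and both are now used as definitions of $\Sine$. We work with the circular one.

The repulsion weakens as $\beta$ decreases, and Allez and Dumaz \cite{ad} proved that $\Sine$ becomes a Poisson process in the limit $\beta\to0$. Our aim is to give a short proof of their theorem, which comes with an explicit error bound. Throughout, $\Pi$ is a Poisson point process on $\R$ with intensity $\frac{d\lambda}{2\pi}$. We write $\xi|_I$ for the restriction of a measure $\xi$ to $I$, and $\dTV(\xi,\eta):=\sup_A|\P[\xi\in A]-\P[\eta\in A]|$, where $A$ ranges over measurable sets of configurations.

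\begin{theorem}\label{main}
For every $0<\beta\le2$ and every bounded interval $I$ of length $L$,
\begin{align}\label{tv-main}
\dTV\big(\Sine|_I,\,\Pi|_I\big)\le\sqrt{\frac{L\beta}{8\pi}\log\frac{2e}{\beta}}\;.
\end{align}
Consequently, as $\beta\to0$, $\Sine$ converges weakly to $\Pi$ in the space of Radon measures on $\R$ with the vague topology. Moreover, for all $k\in\N$ and $\lambda<\lambda'$,
\begin{align*}
\P\big[\Sine[\lambda,\lambda']=k\big]\longrightarrow
\frac{1}{k!}\Big(\frac{\lambda'-\lambda}{2\pi}\Big)^k\exp\Big(-\frac{\lambda'-\lambda}{2\pi}\Big)\,,
\end{align*}
and the numbers of points of $\Sine$ in finitely many disjoint bounded intervals are asymptotically independent.
\end{theorem}

We know of two earlier proofs of the convergence. The original one \cite{ad} works with the diffusions of \cite{vv09}. It uses exit time asymptotics and sample path estimates to show that the winding times of one diffusion become Poissonian. It then controls the relative positions of two diffusions to obtain independence.

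The second proof is due to Lebl\'e \cite[Theorem 2]{leble} and is the closest to ours. By the large deviation principle of Lebl\'e and Serfaty \cite{ls}, $\Sine$ minimizes a free energy, the sum of a renormalized energy weighted by $\beta$ and a specific relative entropy with respect to the Poisson process. Lebl\'e bounds the renormalized energy by means of a screening construction, deduces that the entropy of the minimizers vanishes as $\beta\to0$, and concludes with a Pinsker inequality. We take from this work the idea that a stationary process with small entropy per unit length is locally close to Poisson. Proposition \ref{local} below is a finite-volume form of this standard principle, with Jensen's inequality in place of the superadditivity of entropy. We should also credit Dereudre, Hardy, Lebl\'e and Ma\"ida \cite[proof of Proposition 2.9]{dhlm}. They bound the relative entropy of the circular ensemble with respect to the Poisson process at fixed $\beta$, in order to strengthen the convergence of $X_{n,\beta}$ to $\Sine$.

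Our observation is that the required smallness is already visible in the \emph{maximum} of the density \eqref{def-p}, which is at most $e^{O(n\beta\log(1/\beta))}$. The whole argument then takes place at finite $n$. It needs no analysis of diffusions, no large deviation principle and no energy of infinite configurations.

Since the estimate holds at finite $n$, it also covers the circular version of the double limit $n\to\infty$, $\beta\to0$ raised in the introduction of \cite{ad} (see Remark \ref{double}). For gases on the line with $n\beta$ bounded, Poisson statistics were obtained in \cite{bgp,nt,lambert}.

\medskip

{\it Organization of the paper.}
In Section \ref{sec-domination} we compare $X_{n,\beta}$ with $\Pi$ over a whole period. In Section \ref{sec-local} we pass from the period to a single interval and prove Theorem \ref{main}. Appendix \ref{appendix} is not needed for the proof. It shows that one can also obtain the convergence without the exact value of $Z_{n,\beta}$.

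\medskip

\noindent{\it Known properties of the circular ensemble.} We use the following three facts, each for one fixed value of $\beta>0$ at a time.
\begin{enumerate}
\item[(i)] The law of $X_{n,\beta}$ is invariant under translations of $\R$. This holds because \eqref{def-p} is invariant under rotations.\smallskip
\item[(ii)] Dyson's formula (see \cite[Chapter 4]{forrester}):
\begin{align*}
Z_{n,\beta}=\frac{\Gamma(1+\beta n/2)}{\Gamma(1+\beta/2)^n}\,.
\end{align*}
\item[(iii)] As $n\to\infty$, $X_{n,\beta}$ converges in law to $\Sine$ for the vague topology (\cite{ks,nakano,vv17}; see \cite[Section 2.2]{vv20} for the statement in this normalization).
\end{enumerate}
No rate of convergence and no uniformity in $\beta$ is required in (iii).

\medskip

\noindent We denote by $\mathcal M(I)$ the space of Radon measures on an interval $I$, with the vague topology and its Borel $\sigma$-field, and we set
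\begin{align}\label{def-kappa}
\kappa_{n,\beta}:=\frac{\beta n}{2}\log\frac{2e}{\beta}+\log(e\sqrt n)\,.
\end{align}

\section{Domination by the Poisson process}\label{sec-domination}

We first show that, over one period, $X_{n,\beta}$ cannot make an event more than $e^{\kappa_{n,\beta}}$ times as likely as $\Pi$ does.

\begin{lemma}\label{domination}
Let $0<\beta\le2$, $n\ge1$ and $W:=[0,2\pi n)$. For every measurable function $G\ge0$ on $\mathcal M(W)$,
\begin{align*}
\E\big[G(X_{n,\beta}|_W)\big]\le e^{\kappa_{n,\beta}}\,\E\big[G(\Pi|_W)\big]\,.
\end{align*}
\end{lemma}

{\it Proof.}
The product $\Delta(\theta)$ is the modulus of the Vandermonde determinant $\det(e^{i(k-1)\theta_j})_{1\le j,k\le n}$. Each row has Euclidean norm $\sqrt n$, so Hadamard's inequality gives
\begin{align}\label{hadamard}
\Delta(\theta)\le n^{n/2}\,.
\end{align}
For $s>0$ we have $\Gamma(1+s)\ge\int_s^\infty u^se^{-u}\,du\ge(s/e)^s$. We also have $\Gamma(1+\beta/2)\le1$, because $\Gamma$ is convex and $\Gamma(1)=\Gamma(2)=1$. Hence (ii) gives $Z_{n,\beta}\ge(\beta n/2e)^{\beta n/2}$. The powers of $n$ cancel in \eqref{def-p}, and
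\begin{align}\label{sup-density}
\sup_\theta\,p_{n,\beta}(\theta)\le\Big(\frac{2e}{\beta}\Big)^{\beta n/2}\,.
\end{align}
Conditionally on $\Pi(W)=n$, the points of $\Pi|_W$ are $n$ independent uniform points of $W$. The points $n\theta_1,\dots,n\theta_n$ of $X_{n,\beta}|_W$ have density at most \eqref{sup-density} with respect to such a sample. Therefore
\begin{align*}
\E\big[G(X_{n,\beta}|_W)\big]
&\le\Big(\frac{2e}{\beta}\Big)^{\beta n/2}\,\E\big[G(\Pi|_W)\,\big|\,\Pi(W)=n\big]\\
&\le\Big(\frac{2e}{\beta}\Big)^{\beta n/2}\,\frac{\E[G(\Pi|_W)]}{\P[\Pi(W)=n]}\,.
\end{align*}
Finally, Stirling's bound $n!\le e\sqrt n\,(n/e)^n$ gives $\P[\Pi(W)=n]=e^{-n}n^n/n!\ge1/(e\sqrt n)$.
\qed

\section{Local Poisson statistics}\label{sec-local}

\subsection{From the period to a single interval}

The factor $e^{\kappa_{n,\beta}}$ is exponentially large in $n$. However, a period contains of order $n$ disjoint copies of a given interval, and the factor is paid only once for all of them.

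\begin{proposition}\label{local}
Let $0<\beta\le2$, let $I$ be an open interval of length $L\in(0,2\pi n]$, and set $m:=\lfloor2\pi n/L\rfloor$. For every measurable function $F:\mathcal M(I)\to[0,1]$,
\begin{align}\label{local-bound}
\Big|\E\big[F(X_{n,\beta}|_I)\big]-\E\big[F(\Pi|_I)\big]\Big|\le\sqrt{\frac{\kappa_{n,\beta}}{2m}}\;.
\end{align}
\end{proposition}

{\it Proof.}
Both processes are stationary, so we may assume that $I=(0,L)$. Write $X=X_{n,\beta}$, $\kappa=\kappa_{n,\beta}$ and
\begin{align*}
a:=\E[F(X|_I)]\,,\qquad b:=\E[F(\Pi|_I)]\,.
\end{align*}
For $0\le j<m$, let $F_j(\xi)$ be the value of $F$ on the restriction of $\xi$ to $I+jL$, translated back to $I$. The intervals $I+jL$ are disjoint and contained in $W$, so $S:=F_0+\dots+F_{m-1}$ depends only on $\xi|_W$. By (i), $\E[S(X)]=ma$. The variables $F_j(\Pi)$ are independent, each with the law of $F(\Pi|_I)$.

Let $t>0$. We apply successively Jensen's inequality, Lemma \ref{domination} and independence:
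\begin{align}\label{chain}
e^{tma}\le\E\big[e^{tS(X)}\big]\le e^{\kappa}\,\E\big[e^{tS(\Pi)}\big]
=e^{\kappa}\,\Big(\E\big[e^{tF(\Pi|_I)}\big]\Big)^m\,.
\end{align}
Hoeffding's lemma \cite{hoeffding} states that $\E[e^{tY}]\le e^{t\E[Y]+t^2/8}$ for any random variable $Y$ with values in $[0,1]$. Taking logarithms in \eqref{chain}, we thus get
\begin{align*}
a-b\le\frac{\kappa}{tm}+\frac t8\,.
\end{align*}
The choice $t=\sqrt{8\kappa/m}$ gives $a-b\le\sqrt{\kappa/(2m)}$. Replacing $F$ by $1-F$ gives the same bound for $b-a$.
\qed

\begin{rem}\label{double}
Since $m\ge\pi n/L$, the right-hand side of \eqref{local-bound} tends to $0$ whenever $n\to\infty$ and $\beta=\beta_n\to0$. Thus $X_{n,\beta_n}$ converges to $\Pi$ in total variation on bounded intervals, with no condition on $n\beta_n$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Fix $0<\beta\le2$. Suppose first that $I$ is a nonempty open interval, and let $F:\mathcal M(I)\to[0,1]$ be continuous. The restriction map $\mathcal M(\R)\to\mathcal M(I)$ is continuous because $I$ is open. So (iii) gives $\E[F(X_{n,\beta}|_I)]\to\E[F(\Sine|_I)]$ as $n\to\infty$. Since $m\sim2\pi n/L$, the limit of \eqref{local-bound} is
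\begin{align}\label{limit-bound}
\Big|\E\big[F(\Sine|_I)\big]-\E\big[F(\Pi|_I)\big]\Big|\le\sqrt{\frac{L\beta}{8\pi}\log\frac{2e}{\beta}}\;.
\end{align}
On a metrizable space with a finite Borel measure, the indicator of a Borel set is an $L^1$ limit of continuous functions with values in $[0,1]$. Applying this to the sum of the laws of $\Sine|_I$ and $\Pi|_I$, we extend \eqref{limit-bound} to indicators. This proves \eqref{tv-main} for open intervals. The general case follows, since any bounded interval lies in open intervals of arbitrarily close length.

Now let $\beta\to0$. If $f\ge0$ is continuous with compact support, then $\exp(-\int f\,d\xi)$ takes values in $[0,1]$ and depends only on the restriction of $\xi$ to a bounded interval. By \eqref{tv-main}, the Laplace functional of $\Sine$ therefore converges to that of $\Pi$. This is equivalent to weak convergence for the vague topology \cite[Proposition 11.1.VIII]{dvj}.

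Finally, let $I_1,\dots,I_r$ be disjoint bounded intervals. Applying \eqref{tv-main} to an interval that contains them all, we see that $(\Sine(I_1),\dots,\Sine(I_r))$ converges in total variation to $(\Pi(I_1),\dots,\Pi(I_r))$. The coordinates of the latter vector are independent Poisson variables with means $|I_1|/2\pi,\dots,|I_r|/2\pi$. This gives the last two assertions of the theorem.
\qed

\appendix

\section{An auxiliary bound on the partition function}\label{appendix}

Dyson's formula entered only through the lower bound on $Z_{n,\beta}$ that gave \eqref{sup-density}. We give here a direct substitute, so that (iii) is the only result from random matrix theory that the convergence requires. The device of fixing the number of points in each cell of a partition is classical, and is in the spirit of the approximation of the Poisson process in \cite{leble}.

\begin{lemma}\label{no-dyson}
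Let $\beta>0$ and $n=kM$, where $k,M\ge1$ are integers. Then
\begin{align*}
Z_{n,\beta}\ge(e\sqrt M)^{-k}\Big(\frac{k}{2\pi}\Big)^{\beta n/2}\,.
\end{align*}
\end{lemma}

{\it Proof.}
In this proof the angles $\theta_1,\dots,\theta_n$ are independent and uniform, so that $Z_{n,\beta}=\E[\Delta(\theta)^\beta]$. Cut the circle into $k$ equal arcs, and let $\mathcal A$ be the event that each arc contains exactly $M$ points. The bounds $n!\ge(n/e)^n$ and $M!\le e\sqrt M(M/e)^M$ give
\begin{align*}
\P[\mathcal A]=\frac{n!}{(M!)^k\,k^n}\ge(e\sqrt M)^{-k}\,.
\end{align*}
Let $u_{rs}$ be the mean of $\log|z-w|$ for $z$ and $w$ independent and uniform in the arcs $r$ and $s$. For $|z|=1$, the mean of $\log|z-w|$ over $w$ in the whole circle is zero, so $\sum_su_{rs}=0$ for each $r$. Moreover $u_{rr}\le\log(2\pi/k)$. Given the arcs in which they fall, the points are independent and uniform in these arcs. Counting ordered pairs of distinct points, we find
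\begin{align*}
\E\big[2\log\Delta(\theta)\,\big|\,\mathcal A\big]=M^2\sum_{r,s}u_{rs}-M\sum_ru_{rr}\ge n\log\frac{k}{2\pi}\,.
\end{align*}
We conclude by Jensen's inequality, which gives $Z_{n,\beta}\ge\P[\mathcal A]\exp\big(\beta\,\E[\log\Delta(\theta)\,|\,\mathcal A]\big)$.
\qed

\medskip

Take $M=\lceil1/\beta\rceil$. For every multiple $n$ of $M$, Lemma \ref{no-dyson} and \eqref{hadamard} give $\sup p_{n,\beta}\le e^{n\varepsilon(\beta)}$, where
\begin{align*}
\varepsilon(\beta):=\frac\beta2\log(2\pi M)+\frac{\log(e\sqrt M)}{M}=O\Big(\beta\log\frac1\beta\Big)\quad\text{as }\beta\to0\,.
\end{align*}
We may use this in place of \eqref{sup-density}, with $n\varepsilon(\beta)+\log(e\sqrt n)$ in place of $\kappa_{n,\beta}$, and let $n\to\infty$ along multiples of $M$. We obtain Theorem \ref{main} with $\sqrt{L\varepsilon(\beta)/(4\pi)}$ on the right-hand side of \eqref{tv-main}.

\begin{thebibliography}{99}

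\bibitem{ad} R. Allez and L. Dumaz. From sine kernel to Poisson statistics. {\it Electron. J. Probab.} {\bf 19}, no. 114, 1--25 (2014).

\bibitem{bgp} F. Benaych-Georges and S. P\'ech\'e. Poisson statistics for matrix ensembles at large temperature. {\it J. Stat. Phys.} {\bf 161}, 633--656 (2015).

\bibitem{dvj} D. J. Daley and D. Vere-Jones. {\it An Introduction to the Theory of Point Processes, Vol. II}. Second edition, Springer (2008).

\bibitem{dhlm} D. Dereudre, A. Hardy, T. Lebl\'e and M. Ma\"ida. DLR equations and rigidity for the Sine-beta process. {\it Comm. Pure Appl. Math.} {\bf 74}, 172--222 (2021). arXiv:1809.03989.

\bibitem{dyson} F. J. Dyson. Statistical theory of the energy levels of complex systems. I. {\it J. Math. Phys.} {\bf 3}, 140--156 (1962).

\bibitem{forrester} P. J. Forrester. {\it Log-gases and Random Matrices}. Princeton University Press (2010).

\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} {\bf 58}, 13--30 (1963).

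\bibitem{ks} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. {\it Duke Math. J.} {\bf 146}, 361--399 (2009).

\bibitem{lambert} G. Lambert. Poisson statistics for Gibbs measures at high temperature. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 57}, 326--350 (2021).

\bibitem{leble} T. Lebl\'e. Logarithmic, Coulomb and Riesz energy of point processes. {\it J. Stat. Phys.} {\bf 162}, 887--923 (2016). arXiv:1509.05253.

\bibitem{ls} T. Lebl\'e and S. Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. {\it Invent. Math.} {\bf 210}, 645--757 (2017).

\bibitem{nakano} F. Nakano. Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. {\it J. Stat. Phys.} {\bf 156}, 66--93 (2014).

\bibitem{nt} F. Nakano and K. D. Trinh. Poisson statistics for beta ensembles on the real line at high temperature. {\it J. Stat. Phys.} {\bf 179}, 632--649 (2020).

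\bibitem{vv09} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. {\it Invent. Math.} {\bf 177}, 463--508 (2009).

\bibitem{vv17} B. Valk\'o and B. Vir\'ag. The Sine$_\beta$ operator. {\it Invent. Math.} {\bf 209}, 275--327 (2017).

\bibitem{vv20} B. Valk\'o and B. Vir\'ag. Operator limit of the circular beta ensemble. {\it Ann. Probab.} {\bf 48}, 1286--1316 (2020). arXiv:1710.06988.

\end{thebibliography}

\end{document}
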